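\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bB}{\mathbb{B}}

\title{Every $K$-degree is branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real $X$ is $K$-reducible to a real $Y$ if, up to an additive constant, each initial segment of $X$ has no greater prefix-free complexity than the corresponding initial segment of $Y$. A degree is branching if it is the infimum of two strictly larger degrees.

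We prove that every $K$-degree is branching. This answers, in the strongest form, the question of Miller and Nies whether some non-zero degree is branching, and contains both the minimal pair theorem of Csima and Montalb\'an and Liu's recent theorem that no $K$-degree is maximal. More generally, the countable atomless Boolean algebra embeds above any given degree, with infima preserved and with that degree as its least element. Suprema can be preserved too unless the complexity of the degree is infinitely often $o(\log n)$. The same results hold for the $C$-degrees and the $rK$-degrees.
\end{abstract}

\section{Introduction}

A \emph{real} is an infinite binary sequence. A real $X$ is \emph{$K$-reducible} to a real $Y$ if $K(X\uh n)\le K(Y\uh n)+O(1)$, where $K$ is prefix-free Kolmogorov complexity and $X\uh n$ is the initial segment of length $n$. Using plain complexity instead gives \emph{$C$-reducibility}, and the condition $K(X\uh n\mid Y\uh n)=O(1)$ gives \emph{$rK$-reducibility}~\cite{DHL04}. The resulting degrees order the reals by how random they are. There are two basic things to ask about a given degree.
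\begin{enumerate}
\item[] \textbf{Maximality:} Is there any degree strictly above it?
\item[] \textbf{Branching:} Is it the infimum of two degrees strictly above it?
\end{enumerate}
For the least $K$-degree, the second question asks for a minimal pair. One was constructed by Csima and Montalb\'an, and further constructions were given by Merkle and Stephan~\cite{MS07} and by Barmpalias and Vlek~\cite{BV11}. See~\cite{DH10} for general background.

\begin{theorem}[\cite{CM06}]\label{thm:CM}
The least $K$-degree is branching.
\end{theorem}

Higher up, even the first question was open for twenty years, since a random real seems to have no room for extra complexity. Miller and Yu~\cite{MY11} showed that there are comparable 1-random $K$-degrees. Miller~\cite{Miller09} proved that only countably many reals lie above a 2-random real, and conjectured that 2-random reals have maximal $K$-degree. Liu recently refuted this conjecture.

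\begin{theorem}[\cite{Liu26}]\label{thm:Liu}
There is no maximal $K$-degree and no maximal $C$-degree.
\end{theorem}

The second question leads to the following problem from the list of Miller and Nies~\cite[Section~9]{MN06}; see Wang~\cite{Wang26} for a recent account of that list and for work on the existential theory of the $K$-degrees.

\begin{question}\label{q:branching}
Is there a non-zero branching degree?
\end{question}

We show that every degree is an example. This strengthens both Theorem~\ref{thm:CM} and Theorem~\ref{thm:Liu}.

\begin{theorem}\label{thm:branching}
Every $K$-degree, every $C$-degree, and every $rK$-degree is branching.
\end{theorem}

In fact, every countable pattern of infima occurs above every degree. Let $\bB$ be the countable atomless Boolean algebra. By an \emph{embedding} we mean a map that preserves and reflects the order. Infima and suprema of degrees are always taken among the degrees of all reals.

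\begin{theorem}\label{thm:meets}
Let $\mathbf z$ be a $K$-degree, a $C$-degree, or an $rK$-degree. There is an embedding of $\bB$ into the corresponding degree structure which sends $0$ to $\mathbf z$ and preserves infima of pairs.
\end{theorem}

Theorem~\ref{thm:branching} follows by taking the images of two disjoint non-zero elements of $\bB$.

\begin{remark}
Every countable lower semilattice with a least element embeds into $\bB$ preserving infima and the least element, so it may replace $\bB$ in Theorem~\ref{thm:meets}. In particular, there are infinitely many degrees strictly above $\mathbf z$, any two of which have infimum $\mathbf z$. By Miller's theorem, `infinitely many' cannot be improved to `uncountably many' in the $K$-degrees.
\end{remark}

Call a real $Z$ \emph{thin} if $\liminf_{n} K(Z\uh n)/\log n=0$. Above all other reals, and so above every 1-random real and every real of positive effective Hausdorff dimension, we obtain a lattice embedding.

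\begin{theorem}\label{thm:joins}
If $\mathbf z$ is the degree of a real that is not thin, then the embedding in Theorem~\ref{thm:meets} can be chosen to preserve suprema of pairs as well.
\end{theorem}

Section~\ref{sec:complexity} collects the facts about complexity that we need. In Section~\ref{sec:recodings} we introduce two ways of modifying a real and state a dichotomy, Theorem~\ref{thm:dichotomy}, which says that one of them is always available. We deduce Theorems~\ref{thm:meets} and~\ref{thm:joins} from it in Section~\ref{sec:embeddings}. Section~\ref{sec:headstart} develops the main coding tool and Section~\ref{sec:dichotomy} uses it to prove the dichotomy. Some open problems are given in Section~\ref{sec:open}.

\section{Complexity}\label{sec:complexity}

Logarithms are to base 2, and $X[m,n)$ is the word formed by the bits of $X$ in positions $m,\dots,n-1$. We treat the three reducibilities together. Fix one of them for the rest of the paper, denote it by $\le$, and write $\equiv$ for the associated equivalence. For words $\sigma,\tau$ put
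\[
\delta(\sigma,\tau)=
\begin{cases}
K(\sigma)-K(\tau) & \text{for $K$-reducibility},\\
C(\sigma)-C(\tau) & \text{for $C$-reducibility},\\
K(\sigma\mid\tau) & \text{for $rK$-reducibility}.
\end{cases}
\]
Thus $X\le Y$ exactly if $\delta(X\uh n,Y\uh n)$ is bounded above. Let $H$ denote $C$ in the second case and $K$ in the other two.

\begin{observation}\label{obs:delta}
There is a positive integer $\gamma$ such that the following hold for all words $\rho,\sigma,\tau$.
\begin{enumerate}
\item[(a)] $\delta(\sigma,\tau)\le 2K(\sigma\mid\tau)+O(1)$.
\item[(b)] $\delta(\rho,\tau)\le\delta(\rho,\sigma)+\delta(\sigma,\tau)+O(1)$.
\item[(c)] $H(\sigma)\le H(\tau)+\delta(\sigma,\tau)+O(1)$.
\item[(d)] If $\tau$ is a prefix of $\sigma$ and $|\sigma|\ge2$, then $K(\sigma\mid\tau)\le\delta(\sigma,\tau)+\gamma\log|\sigma|$.
\end{enumerate}
\end{observation}

The first three parts are immediate or follow by concatenating programs. Part (d) is trivial for $rK$. In the other cases it follows from symmetry of information, in the form $K(\sigma\mid\tau)\le K(\sigma,\tau)-K(\tau)+O(\log|\sigma|)$, and the fact that $K$ and $C$ differ by a logarithmic term. We often use (a) and (b) without comment. In particular, $\delta(\sigma,\tau)\le O(1)$ whenever a fixed algorithm computes from $\tau$ a list of bounded length containing $\sigma$.

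Since $C\le K+O(1)$ and $K\le 2C+O(1)$, part (c) shows that any real below a thin real is thin. We also need Chaitin's counting theorems (see~\cite[Sections~3.4 and~3.7]{DH10}): for each $d$, the number of words $\sigma$ of length $n$ with $H(\sigma)\le H(n)+d$ is bounded independently of $n$. The next lemma follows the argument of Barmpalias and Vlek~\cite{BV11} for infinitely often $K$-trivial reals.

\begin{lemma}\label{lem:countable}
If $X$ is thin, then only countably many reals $W$ satisfy $W\le X$.
\end{lemma}

\begin{proof}
For infinitely many $N\ge4$, the word $X\uh N$ has a program $p$ of length at most $\frac12\log N$. Let $n$ be the integer with binary expansion $1p$. Then $n\le2\sqrt N\le N$, so a fixed algorithm computes $X\uh n$ from $n$. Different $N$ give different $n$. Hence $H(X\uh n)\le H(n)+O(1)$ for all $n$ in an infinite set $A$.

If $W\le X$, then there is a $d$ with $H(W\uh n)\le H(n)+d$ for all $n\in A$. By the counting theorems, for each $d$ only finitely many reals have this property.
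\end{proof}

\section{Recodings and spare bits}\label{sec:recodings}

The obvious way to go above a real $Z$ is to add information to it. However, there may be no room to do so, and added information affects all later initial segments, which makes infima hard to control. Our main operation adds nothing. It rewrites an interval of $Z$ so that the same information arrives earlier, and any gain in complexity disappears at the end of the interval.

Say that an algorithm \emph{reads} a word $w$ if it requests bits one at a time and, when supplied with the bits of $w$, requests exactly $|w|$ of them and then halts. We do not care how it behaves when supplied with other words.

\begin{definition}[recoding]
A \emph{recoding} of a real $Z$ consists of a real $X$ and integers $0=n_1<n_2<\dotsb$ with the following properties.
\begin{enumerate}
\item[(R1)] There is an algorithm, the \emph{encoder}, which given $i$ and $Z\uh n_i$ reads $Z[n_i,n_{i+1})$ and outputs $X[n_i,n_{i+1})$.
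\item[(R2)] There is an algorithm, the \emph{decoder}, which given $i$ and $Z\uh n_i$ reads $X[n_i,n_{i+1})$ and outputs $Z[n_i,n_{i+1})$.
\item[(R3)] $Z\le X$.
\end{enumerate}
The interval $[n_i,n_{i+1})$ is \emph{phase $i$}. For a set $S$ of positive integers, $Z^S$ is the real that agrees with $X$ on the phases in $S$ and with $Z$ on the others.
\end{definition}

The phases need not form a computable sequence, but they can be recovered as we read.

\begin{lemma}\label{lem:parse}
Assume (R1) and (R2), and let $S$ and $T$ be computable. There is an algorithm which, given $Z^S\uh n$ with $n$ in phase $i$, outputs $i$, $Z\uh n_i$, and $X\uh n_i$. Moreover, $K(Z^T\uh n\mid Z^S\uh n)$ is bounded over all $n$ whose phase lies in both or neither of $S$ and $T$.
\end{lemma}

\begin{proof}
Treat the phases in order, running the decoder on those in $S$ and the encoder on the others, and answering requests with successive bits of $Z^S\uh n$. Each completed run tells us both $Z$ and $X$ on that phase. The bits run out during phase $i$, which gives the first assertion. From this output we can compute $Z^T\uh n_i$. If $S$ and $T$ agree at $i$, then the remaining bits of $Z^T\uh n$ are those of $Z^S\uh n$.
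\end{proof}

Call a set $S$ \emph{idle} if $Z^S\le Z$. A recoding is \emph{strict} if there is an infinite computable set $R$ with no infinite computable idle subset. We will see that if $Z$ has no strict recoding, then it is so compressible that adding information becomes a workable alternative.

\begin{definition}[spare bits]
Let $Y$ be a real that is 0 in positions $q_0<q_1<\dotsb$. For $G\subseteq\bN$, let $Y_G$ be obtained from $Y$ by putting a 1 in position $q_e$ for each $e\in G$. These positions are \emph{spare bits} if a single algorithm computes $\{q_e\colon q_e<n\}$ from $Y_G\uh n$ for all $G$ and $n$.
\end{definition}

The following is our main technical result. It is proved in Section~\ref{sec:dichotomy}.

\begin{theorem}\label{thm:dichotomy}
If a real $Z$ has no strict recoding, then $Z$ is thin and some real $Y\equiv Z$ has spare bits.
\end{theorem}

\section{Embeddings}\label{sec:embeddings}

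In this section we deduce Theorems~\ref{thm:meets} and~\ref{thm:joins} from Theorem~\ref{thm:dichotomy}. For any infinite computable set $R$, the computable subsets of $R$ modulo finite differences form a copy of $\bB$. Write $S\subseteq^*T$ if $S\setminus T$ is finite.

\begin{proposition}\label{prop:strict}
If $Z$ has a strict recoding, then there is an embedding of $\bB$ which sends $0$ to the degree of $Z$ and preserves infima and suprema of pairs.
\end{proposition}

\begin{proof}
Let $R$ witness strictness, and send each computable $S\subseteq R$ to the degree of $Z^S$. By Lemma~\ref{lem:parse}, replacing $Z^S\uh n$ in either argument of $\delta$ by $X\uh n$ (if the phase of $n$ is in $S$) or by $Z\uh n$ (otherwise) changes the value by a bounded amount.

Together with (R3), this shows that $S\subseteq^*T$ implies $Z^S\le Z^T$. Conversely, if $Z^S\le Z^T$, then $\delta(X\uh n,Z\uh n)$ is bounded above on the phases in $S\setminus T$. So $S\setminus T$ is idle and therefore finite.

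At each $i$, the set $S\cap T$ agrees with at least one of $S$ and $T$. Hence, for every real $W$,
\[
\delta(W\uh n,Z^{S\cap T}\uh n)\le\max\{\delta(W\uh n,Z^S\uh n),\ \delta(W\uh n,Z^T\uh n)\}+O(1).
\]
Thus any real below both $Z^S$ and $Z^T$ is below $Z^{S\cap T}$. The set $S\cup T$ also agrees with one of $S$ and $T$ at each $i$, and so in the same way any real above both $Z^S$ and $Z^T$ is above $Z^{S\cup T}$.
\end{proof}

For thin reals we fill the spare bits generically. The idea of avoiding a countable lower cone is the one used for minimal pairs in~\cite{BV11}.

\begin{proposition}\label{prop:spare}
If $Y$ is thin and has spare bits, then there is an embedding of $\bB$ which sends $0$ to the degree of $Y$ and preserves infima of pairs.
\end{proposition}

\begin{proof}
We show that for comeagre many $G\subseteq\bN$ it suffices to send each computable $S$ to the degree of $Y_{G\cap S}$. Finite changes to a real do not affect its degree, and we can locate the spare bits and erase those indexed outside $S$. So $S\subseteq^*T$ implies $Y_{G\cap S}\le Y_{G\cap T}$ for every $G$.

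For fixed $S$, the sets $F\subseteq S$ for which $Y_F$ is thin form a $G_\delta$ subset of $2^S$ containing every finite set. This subset is therefore comeagre, and for each of its members $Y_F$ has a countable lower cone by Lemma~\ref{lem:countable}.

There are countably many pairs of computable sets $S,T$, so it is enough to fix one and show that the two kinds of failure below occur for only meagre many $G$. Both define analytic sets, which have the Baire property. By the Kuratowski--Ulam theorem, such a subset of a product is meagre if comeagre many of its sections are meagre.

The first failure is that $S\setminus T$ is infinite and $Y_{G\cap S}\le Y_{G\cap T}$. Fix $G\cap T$ so that $Y_{G\cap T}$ is thin. As $F\mapsto Y_F$ is injective, failure leaves only countably many possibilities for $G\cap(S\setminus T)$. This is a meagre condition on $G\setminus T$.

The second failure is that some $W$ is below $Y_{G\cap S}$ and $Y_{G\cap T}$ but not below $Y_{G\cap S\cap T}$. Fix $G\cap S$ so that $Y_{G\cap S}$ is thin. There are countably many $W\le Y_{G\cap S}$ with $W\not\le Y_{G\cap S\cap T}$. For each such $W$ and each integer $d$, the choices of $G\setminus S$ satisfying
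\[
\delta(W\uh n,Y_{G\cap T}\uh n)\le d\quad\text{for all }n
\]
form a closed set. It has no finite member, since $Y_{G\cap T}\equiv Y_{G\cap S\cap T}$ when $G\setminus S$ is finite. Hence it is nowhere dense, and failure is a meagre condition on $G\setminus S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:meets} and~\ref{thm:joins}]
Let $Z$ have degree $\mathbf z$. If $Z$ has a strict recoding, apply Proposition~\ref{prop:strict}. By Theorem~\ref{thm:dichotomy}, this covers every $Z$ that is not thin. Otherwise, the real $Y\equiv Z$ given by Theorem~\ref{thm:dichotomy} is thin, and we apply Proposition~\ref{prop:spare}.
\end{proof}

\section{Head starts}\label{sec:headstart}

The principle behind Theorem~\ref{thm:dichotomy} is that an unsuccessful recoding is useful. If seeing part of $Z$ early does not increase the complexity, then that part has a short description. Substituting this description lets us see even further ahead.

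The difficulty is getting started. We cannot simply write down a description of a block, as $Z$ may gain complexity while the description is being written, and then (R3) would fail. In this section we show how to get logarithmically many bits ahead of $Z$ without ever falling behind in complexity.

We begin with a permutation. For $1\le k\le m$, call a word of length $m$ \emph{special} if it begins with $0^k$. Define a permutation $\pi=\pi_{k,m}$ of $\{0,1\}^m$ as follows. Each special word $0^kt$ is sent to $t0^k$. The other words are sent, in lexicographic order, to the words that do not end in $0^k$.

\begin{lemma}\label{lem:three}
For each word $u$ of length $j\le m$, the words $z$ for which $\pi(z)$ extends $u$ have at most three different prefixes of length $j$.
\end{lemma}

\begin{proof}
If $z$ is special, then $z\uh j=(0^ku)\uh j$, which gives one prefix. Now identify words with integers. The extensions of $u$ form an interval of $2^{m-j}$ integers. The non-special words form the interval $[2^{m-k},2^m)$, and $\pi$ is increasing on it. So the non-special $z$ for which $\pi(z)$ extends $u$ form an interval of at most $2^{m-j}$ integers. These have at most two prefixes of length $j$.
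\end{proof}

Applying $\pi$ block by block will be our first recoding. It plays the part of a computable map that raises the complexity of random reals; the existence of such a map is due to Liu~\cite{Liu26}. What we need is the information obtained when it fails. Put
\[
M=4\gamma+2\qquad\text{and}\qquad L=4\gamma+M+1,
\]
and let $\langle\cdot,\cdot\rangle$ be a computable pairing of words.

\begin{lemma}\label{lem:head}
Suppose that $Z$ has no strict recoding. To each $n\ge0$ we can assign integers $k\ge4$ and $a$ with $n<a\le8^k$, and a word $h$ of length $a-n-Mk$, so that the following hold.
\begin{enumerate}
\item[(a)] An algorithm, given $Z\uh n$, reads $Z[n,a)$ and outputs $h$ and $k$.
\item[(b)] An algorithm, given $Z\uh n$, reads $h$ and outputs $Z[n,a)$ and $k$.
\item[(c)] $\delta\bigl(Z\uh(n+j),\langle Z\uh n,h\uh j\rangle\bigr)$ is bounded above over all $n$ and all $j\le|h|$.
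\end{enumerate}
\end{lemma}

We call $h$ the \emph{head start} at $n$.

\begin{proof}
Divide the positions into consecutive \emph{levels} $1,2,\dotsc$, where level $k$ consists of $4^k$ \emph{blocks} of length $Lk$. For large $k$, level $k$ ends before position $8^k-Mk$. A block of level $k$ is special if $Z$ begins with $0^k$ on it.

Let $X$ be obtained from $Z$ by applying $\pi_{k,Lk}$ to every block of level $k$, for every $k$. By Lemma~\ref{lem:three}, $X\uh n$ computes a list of at most three words containing $Z\uh n$. So $X$ is a recoding of $Z$ whose phases are the levels. It is not strict, and so there is an infinite computable idle set $S$ of levels.

Fix a large constant $k_0$, depending on $Z$ and $S$. Given $n$, call a level \emph{available} if it belongs to $S$, has index at least $k_0$, and starts at or after position $n$. We split into two cases.

\textbf{Case 1: infinitely many levels in $S$ contain a special block.} Let $[s,s+Lk)$ be a special block of a level $k\in S$. For $s\le m\le s+(L-1)k$, a fixed algorithm computes $Z\uh(m+k)$ from $Z^S\uh m$: it decodes the completed blocks, and then appends $0^k$ and the remaining bits. Since $S$ is idle,
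\begin{equation}\label{eq:short}
\delta(Z\uh(m+k),Z\uh m)\le O(1),
\end{equation}
where the bound is independent of the block. Chaining $L$ instances of \eqref{eq:short} and applying Observation~\ref{obs:delta}(d) gives, for $k\ge k_0$,
\begin{equation}\label{eq:describe}
K(Z\uh(s+Lk)\mid Z\uh s)\le3\gamma k+O(1)\le4\gamma k.
\end{equation}
Next let $s\le m<s+Lk$, and let $r$ be the remainder of $m-s$ modulo $k$. As the block is special, $Z\uh(s+r)=(Z\uh s)0^r$. Chaining at most $L$ instances of \eqref{eq:short} gives
\begin{equation}\label{eq:flat}
\delta(Z\uh m,(Z\uh s)0^r)\le O(1).
\end{equation}

Given $n$, let $[s,s+Lk)$ be the first special block in an available level, and put $a=s+Lk+Mk$. To form $h$, start from $Z[n,s)$ and apply the appropriate permutation to each block in an available level. Then append
\[
p\ \ Z[s+Lk,a)\ \ 0^k,
\]
where $p$ is the first program found that witnesses \eqref{eq:describe}, padded with zeros to length $4\gamma k$. The padding can be removed as programs are prefix-free. The appended word has length $Lk$, so $|h|=a-n-Mk$, and (a) holds.

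The decoder also works block by block. In an available level $k'$, a block of $h$ ends in $0^{k'}$ exactly if it is the appended one. So the decoder inverts the permutations until it meets this block, and then runs $p$ and copies the next $Mk$ bits. This proves (b).

For (c), if $n+j<s$ then $\langle Z\uh n,h\uh j\rangle$ computes at most three candidates for $Z\uh(n+j)$, by Lemma~\ref{lem:three}. If $s\le n+j<s+Lk$, then it computes the word $(Z\uh s)0^r$ appearing in \eqref{eq:flat} for $m=n+j$. If $j=|h|$, then we use (b).

\textbf{Case 2: only finitely many levels in $S$ contain a special block.} We may assume that no available level contains one, and we use arithmetic coding. Given $n$, let $k$ be the first available level, let $[s,a)$ be the interval it occupies, and put $\ell=a-s$. Let $E$ be the set of words of length $\ell$ made up of $4^k$ non-special words of length $Lk$. Then $Z[s,a)\in E$ and, as $k\ge k_0$,
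\[
|E|=2^\ell(1-2^{-k})^{4^k}\le2^{\ell-Mk}.
\]
Divide $[0,1)$ into $|E|$ equal half-open intervals and assign them to the members of $E$ in lexicographic order. Each contains a multiple of $2^{-(\ell-Mk)}$. Code each member of $E$ by the $\ell-Mk$ binary digits of the least such multiple in its interval. Let $h$ be $Z[n,s)$ followed by the code of $Z[s,a)$. It has the required length, and (a) and (b) hold.

Let $v$ be a word of length $i$ that extends to a member of $E$. We claim that the proportion of $E$ extending $v$ is at least $2^{-i-1}$. Each complete block of $v$ contributes a factor of at least $2^{-Lk}$. An incomplete block of length $b$ has $2^{Lk-b}$ non-special completions, unless it is $0^b$ with $b<k$, in which case it has $2^{Lk-b}-2^{Lk-k}\ge2^{Lk-b-1}$. This proves the claim.

The possible prefixes of length $i$ therefore correspond to disjoint intervals of length at least $2^{-i-1}$. The first $i$ digits of a code specify an interval of length $2^{-i}$, which meets at most four of them. So $\langle Z\uh n,h\uh j\rangle$ always computes at most four candidates for $Z\uh(n+j)$, which proves (c).
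\end{proof}

\section{Reals without strict recodings}\label{sec:dichotomy}

We now prove Theorem~\ref{thm:dichotomy} using two more recodings. The first carries a head start across a very long interval. Its failure shows that $Z$ gains complexity at a vanishing rate on that interval. The second uses this to stay ahead by a growing factor, and its failure shows that $Z$ is thin. The space left over provides the spare bits.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $Z$ has no strict recoding. Both recodings use the same phases. Put $n_1=0$. Given $n_i$, let $k$, $a$, and $h$ be given by Lemma~\ref{lem:head} at $n_i$, and define
\[
g=Mk,\qquad\lambda=\lfloor\sqrt k\rfloor,\qquad t_0=a,\qquad t_j=a+\lambda^jg\quad(1\le j\le a).
\]
Put $n_{i+1}=t_a$. We suppress the dependence of these parameters on $i$. Note that $\lambda\ge2$, and that $k$ and $\lambda$ tend to infinity with $i$ because $n_i<8^k$. All implied constants below are independent of $i$ and $j$.

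\textbf{Shifting.} Let $X$ be the real which on phase $i$ is
\[
h\ \ Z[a,t_a)\ \ 0^g.
\]
This word has the correct length, and the head start ends at position $a-g$. Properties (R1) and (R2) follow from Lemma~\ref{lem:head}(a) and (b). To check (R3), let $n$ be in phase $i$. By Lemma~\ref{lem:parse}, $X\uh n$ computes $Z\uh n_i$. If $n\le a-g$, then Lemma~\ref{lem:head}(c) bounds $\delta(Z\uh n,X\uh n)$. If $n\ge a-g$, then $X\uh n$ computes $Z\uh\min\{n+g,t_a\}$. So $X$ is a recoding.

As it is not strict, there is an infinite computable idle set $R$. For $i\in R$ and $a\le n\le t_a-g$, the word $Z^R\uh n$ computes $Z\uh(n+g)$, and so
\[
\delta(Z\uh(n+g),Z\uh n)\le O(1).
\]
Chaining $\lambda^j$ of these inequalities gives $\delta(Z\uh t_j,Z\uh a)\le O(\lambda^j)$ for $1\le j\le a$. Also, for large $k$,
\[
\log t_j\le1+\log a+\log g+j\log\lambda\le4k+\lambda^j.
\]
By Observation~\ref{obs:delta}(d), after deleting finitely many elements of $R$ we have
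\begin{equation}\label{eq:programs}
K(Z\uh t_j\mid Z\uh a)\le4\gamma k+O(\lambda^j)\le4\gamma k+\lambda^{j+1}
\end{equation}
for all $i\in R$ and $1\le j\le a$.

\textbf{Compressing.} Let $X'$ agree with $Z$ on the phases outside $R$. On a phase $i\in R$, let it be
\[
h\ \ p_1\ p_2\ \dotsb\ p_a\ \ 0\dotsb0,
\]
where $p_j$ is the first program found that witnesses \eqref{eq:programs}, padded to length $4\gamma k+\lambda^{j+1}$, and the zeros fill up the phase.

We claim that $p_{j+1}$ is complete by position $t_j$ for each $0\le j<a$. Since $2\le\lambda\le\sqrt k$,
\[
|p_1|+\dots+|p_{j+1}|\le4\gamma k(j+1)+2\lambda^{j+2}\le(4\gamma+2)k\lambda^j=\lambda^jg.
\]
The programs start at position $a-g$, and $a-g+\lambda^jg\le t_j$ for all $j\ge0$, proving the claim. In particular, all the programs are complete by position $t_{a-1}<t_a$. So they fit in the phase and are followed by at least one filling zero.

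We check that $X'$ is a recoding. On a phase outside $R$, both the encoder and the decoder copy their input, using Lemma~\ref{lem:head}(a) to find the end of the phase. On a phase in $R$, the encoder's searches terminate by \eqref{eq:programs}. The decoder reads $h$, computes the parameters, runs the programs, and then reads the filling bits and ignores their values. This gives (R1) and (R2).

For (R3), Lemma~\ref{lem:parse} deals with the phases outside $R$, so let $n$ be in a phase $i\in R$. If $n\le a-g$, we again use Lemma~\ref{lem:head}(c). If $a-g\le n\le a$, then $X'\uh n$ computes $Z\uh a$. If $t_j\le n<t_{j+1}$, then by the claim $X'\uh n$ computes $Z\uh t_{j+1}$. Hence $Z\le X'$.

This recoding is not strict either, so it has an infinite computable idle set $S\subseteq R$. Let $Y$ be the real that agrees with $X'$ on the phases in $S$ and with $Z$ elsewhere. Then $Y\le Z$ as $S$ is idle, and $Z\le Y$ by (R3) and Lemma~\ref{lem:parse}. So $Y\equiv Z$.

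\textbf{Thinness.} For $i\in S$ and $0\le j<a$, the word $Y\uh t_j$ computes $Z\uh t_{j+1}$. Since $Y\le Z$, Observation~\ref{obs:delta}(c) gives
\[
H(Z\uh t_{j+1})\le H(Z\uh t_j)+O(1).
\]
Summing over $j$ and using $H(Z\uh a)=O(a)$, we obtain $H(Z\uh t_a)=O(a)$ and so $K(Z\uh t_a)=O(a)$. On the other hand, $\log t_a\ge a\log\lambda$. As $\lambda\to\infty$ along $S$, the real $Z$ is thin.

\textbf{Spare bits.} Let $q_0<q_1<\dotsb$ be the last positions of the phases in $S$. Each holds a filling zero of $Y$, whose value the decoder ignores. The procedure of Lemma~\ref{lem:parse} therefore finds the same phases on $Y_G\uh n$ as on $Y\uh n$, for every $G$. The positions $q_e<n$ are exactly the last positions of the completed phases in $S$. Hence they are spare bits, as required.
\end{proof}

\section{Open problems}\label{sec:open}

The generic construction in Proposition~\ref{prop:spare} controls common lower bounds by counting them, and says nothing about common upper bounds. We do not know whether the hypothesis in Theorem~\ref{thm:joins} can be removed.

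\begin{question}
Is every $K$-degree the infimum of two strictly larger degrees that have a supremum?
\end{question}

Every recoding of $Z$ is computable from $Z$, so Proposition~\ref{prop:strict} produces branches that carry no new information at all. The branches in Proposition~\ref{prop:spare} are built from a generic set.

\begin{question}
Which thin reals $Z$ compute two reals strictly $K$-above $Z$ whose infimum is the degree of $Z$?
\end{question}

Finally, a recoding returns to the complexity of $Z$ at the end of every phase, and so our methods do not address how far up one can go. Miller and Nies~\cite[Question~9.8]{MN06} asked whether every real is $K$-reducible to a 1-random real. Zhao~\cite{Zhao26} showed that every real is $K$-reducible to a real of effective Hausdorff dimension one, while Barmpalias and Liu~\cite{BL26} gave a negative answer for $rK$-reducibility.

\end{document}
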